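# One or two pinned nodes suffice to induce permanent chimera states on hyperrings

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many units must be forced to turn synchrony into a chimera state is a basic question in the control of coupled oscillators. For Stuart-Landau oscillators with higher-order interactions on nonlocal hyperrings, simulations have shown that pinning 4–9% of the nodes produces a transient chimera. In this work we prove that, with time-dependent inputs, the number of pinned nodes need not grow with the system. On a hyperring of odd order with $M$ hyperedges, two pinned nodes steer the synchronous state to any of $2^M$ frozen patterns of in-phase and anti-phase oscillation. Two nodes are necessary for almost all these patterns, while for even $M$ one junction node reaches all those that are mirror symmetric about it. Below a coupling threshold independent of the size, the patterns persist forever after the control is removed. At weak coupling, one node can also imprint chimeras with phases scattered over the whole circle. These constructions use large inputs. Finally, via phase reduction, we prove that for four-body interactions a detuning of the order of the coupling, applied to four nodes, permanently destroys the local order on an arbitrarily long arc.

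## I. Introduction

Steering a large ensemble of dynamical units by acting on a few of them is a central goal in the study of complex systems [1]. When the units interact in groups, the natural support is a hypergraph [2], and the corresponding control theory is still being built. Rank and structural criteria are available for homogeneous polynomial dynamics [3,4], and feedback schemes have been designed to desynchronize higher-order Kuramoto models [5]. These results do not say which attractors of an oscillator ensemble can be reached from a given set of nodes.

We address this question for chimera states, in which identical oscillators split into a coherent and an incoherent domain [6,7]. In *phase chimeras* all units share amplitude and frequency, and the disorder is frozen in the phases [8]. Such states have been observed numerically on nonlocal hyperrings [9] and on their directed versions [10]. Many-body couplings are also known to support large families of anti-phase cluster states [11,12].

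Several ways of controlling chimeras have been explored. In pairwise rings that support them, simulations show that a single excitable unit or pacemaker can control the incoherent domain [13,14], whereas inducing a chimera by pinning required about half of the nodes in Ref. [15]. The closest work to ours is that of Muolo, Gambuzza, Nakao and Frasca [16]. Using constant inputs, they induced chimeras on hyperrings of 68 hyperedges by pinning 18 nodes. In their scheme the number of pinned nodes is proportional to the number of hyperedges in the incoherent region, the pattern is random, and it degrades after about 4000 time units. Their evidence is numerical and heuristic, and we know of no later work that lowers this number.

Here we keep their equations and their two ways of pinning, and we let the inputs depend on time. After presenting the setting in Sec. II, we prove in Sec. III that one or two nodes induce a prescribed and permanent pattern on a hyperring of any size. In Sec. IV we use phase reduction to treat weak inputs, and in Sec. V we discuss what remains open.

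## II. The model and the setting

### A. Stuart-Landau oscillators coupled via nonlocal hyperrings

Let $d\ge3$ be odd and $M\ge3$. The nonlocal $d$-hyperring has junction nodes $J_0,\dots,J_{M-1}$, with indices taken modulo $M$, and hyperedges
$$e_k=\{J_{k-1},J_k\}\cup P_k,\qquad k=1,\dots,M,$$
where $P_k$ is a group of $d-1$ non-junction nodes. There are $N=Md$ nodes. With $z_i=x_i+\imath y_i$ and $\alpha,\omega>0$, the equations of Ref. [16] read
$$\dot z_i=(\alpha+\imath\omega-|z_i|^2)z_i+(1+\imath)G_i,\qquad G_i=c\sum_{e\ni i}\Big(\prod_{j\in e\setminus\{i\}}x_j-x_i^d\Big).\tag{1}$$
Here $c=d!\,\varepsilon$, where $\varepsilon>0$ is the coupling strength and $d!$ counts the permutations in the adjacency tensor. The system always starts on the synchronous orbit $\Gamma$, given by $z_i=\sqrt\alpha\,e^{\imath(\omega t+\chi)}$ for all $i$.

### B. Target states and local order parameter

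Take a word $s\in\{\pm1\}^M$ and multiply $z_i$ by $s_k$ for every $i\in P_k$. Since $|P_k|$ is even and $d$ is odd, this is a symmetry of Eq. (1). It maps $\Gamma$ to a periodic orbit $\Gamma_s$, on which $P_k$ is in phase with the junctions if $s_k=1$ and in anti-phase if $s_k=-1$.

On $\Gamma_s$, the hyperedge-based local order parameter [16] of a node of $P_k$ is
$$\mathcal R_k=\Big|\frac1{d+1}\sum_{j\in e_k}e^{\imath\arg z_j}\Big|=\frac{|2+s_k(d-1)|}{d+1}.$$
For $d=3$ it equals 1 or 0. If $s$ is irregular on an arc and equal to 1 elsewhere, a synchronous domain coexists with a domain of frozen spatial disorder, and we call $\Gamma_s$ a *binary chimera*. Its phases take only two values. Chimeras with phases spread over the circle are treated in Sec. III D.

### C. Pinning control

The control acts on $N_p$ nodes for $0\le t\le t_p$ and is then switched off. All inputs are bounded and piecewise continuous.

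**Control protocol I: additive pinning.** At a pinned node, $G_i$ is replaced by $G_i+u_i(t)$, so that the same scalar input is added to $\dot x_i$ and $\dot y_i$.

**Control protocol II: parametric pinning.** At a pinned node, $\omega$ is replaced by $\Omega_i(t)$.

Under protocol I, neither the coupling nor the input enters the equation for $\eta=y-x$:
$$\dot x_i=f(x_i,\eta_i)+G_i+u_i,\qquad\dot\eta_i=g(x_i,\eta_i),$$
$$f=(\alpha-\omega-|z|^2)x-\omega\eta,\qquad g=(\alpha+\omega-|z|^2)\eta+2\omega x,\tag{2}$$
with $|z|^2=2x^2+2x\eta+\eta^2$. Put $H=3\sqrt{\alpha+\omega}$. Using $|x|\le|z|$ and $|z|^2\ge\eta^2/2$, one finds $\eta g<0$ when $|\eta|=H$. Hence $|\eta_i|\le H$ at all times, whatever the inputs. Consequently there is $K\ge1$ such that
$$|f(x,\eta)+2x^3|\le Kx^2\qquad\text{for }|x|\ge1.\tag{3}$$

## III. Analytical results

In this section we use additive pinning. We state the main result, show how an input is transmitted along the hyperring, and then study what happens when it is removed.

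### A. Minimal number of pinned nodes

**Theorem 1.** *Let $d\ge3$ be odd, $M\ge3$, $\alpha,\omega,\varepsilon>0$ and $s\in\{\pm1\}^M$. Let $\mathcal U$ be any neighborhood of $\Gamma_s$.*

*(a) There are inputs on two nodes, $J_0$ and one node $q\in P_M$, with $t_p<M\pi/(4\omega)+1$, such that the solution enters $\mathcal U$ after the control is switched off.*

*(b) If $M$ is even and $s_k=s_{M+1-k}$ for all $k$, an input on $J_0$ alone suffices.*

*(c) There is $\varepsilon_0(\alpha,d)>0$, independent of $M$, such that for $\varepsilon\le\varepsilon_0$ the inputs in (a) and (b) can be chosen so that the solution converges exponentially to $\Gamma_s$. For $d=3$ and $\alpha=1$ one can take $\varepsilon_0=0.01$.*

*(d) If $s$ is not invariant under any reflection of the ring, no input on a single node brings the solution arbitrarily close to $\Gamma_s$, under either protocol.*

At most $M2^{M/2+1}$ words have a reflection symmetry, so the minimal number of pinned nodes is exactly two for almost all words. The theorem covers the main example of Ref. [16], namely $d=3$, $N=204$, $\alpha=\omega=1$ and $\varepsilon=0.01$. There, one or two nodes replace 18, the pinning lasts less than 55 time units, and the lifetime is infinite.

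### B. Transmission of the control along the hyperring

The idea is to make each junction act as a controller for the next hyperedge. We borrow the use of a state variable as a virtual input from backstepping [17], the approximation of a signal by rapid switching from relaxed control [18], and the use of large inputs from the theory of polynomial systems [19].

Unpinned nodes of the same group $P_k$ remain equal, by uniqueness of solutions. We call $(P_k,J_k)$ the $k$-th *cell*, and write $a_k$ and $b_k$ for the $x$ variables of $P_k$ and $J_k$. Dropping the index, a cell obeys
$$\begin{aligned}\dot a&=f(a,\eta_a)-ca^d+c\,w\,a^{d-2}b,\\ \dot b&=f(b,\eta_b)-2cb^d+\mu c\,w\,a^{d-1}+\Phi,\end{aligned}\tag{4}$$
where $w=x_{J_{k-1}}$, $\mu=1$ and $\Phi=c\,a_{k+1}^{d-1}b_{k+1}$. The chain of cells ends in one of two ways.

* In case (b) the solution is mirror symmetric about $J_0$. The last cell is $k=M/2$, and it has $\mu=2$ and $\Phi=0$.
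* In case (a) we impose for now $x_{J_0}x_q=1$. The last cell is $k=M-1$, and it has $\Phi=c\,a_*^{d-2}$. Here $a_*$ is the $x$ variable of the *end group* $P_M\setminus\{q\}$, which obeys $\dot a_*=f(a_*,\eta_*)-ca_*^d+c\,b_{M-1}a_*^{d-3}$.

Let $\Sigma_k$ be the part of the chain beyond $J_{k-1}$, with $x_{J_{k-1}}$ regarded as a free input. It is affine in this input. Its solutions are global: a node that carries the largest $|x_i|$, once this exceeds 1 and the input, has $x_iG_i\le0$, and Eq. (3) applies.

A state is *admissible* if $|\eta|\le H$ everywhere and $z\ne0$ in every non-junction group. The end group for $d=3$ is exempt from the second condition. Admissibility is preserved, since $z=0$ solves the equation of each group concerned.

We will repeatedly use a standard continuity property.

**Lemma 1.** *Let $\xi$ solve the smooth system $\dot\xi=X_0(\xi)+vX_1(\xi)$ on $[0,T]$. If the inputs $v_n$ are bounded in $L^1$ and $\int_0^t(v_n-v)\to0$ uniformly in $t$, the solutions $\xi_n$ with the same initial state converge uniformly to $\xi$. The same holds with several inputs.*

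*Proof.* We have
$$\xi_n-\xi=\int_0^t\big[X_0(\xi_n)-X_0(\xi)+v_n\big(X_1(\xi_n)-X_1(\xi)\big)\big]+\int_0^t(v_n-v)X_1(\xi).$$
The last term tends to zero uniformly, by integration by parts. Gronwall's inequality concludes. ∎

The next lemma is the key step.

**Lemma 2.** *Take an admissible state of $\Sigma_k$ whose first cell has $a(0)\neq0$. Let $T,A,\delta>0$, and let $v$ be an input for $\Sigma_{k+1}$ on $[0,T]$. There is an input $w$ for $\Sigma_k$ such that:*

1. *$a$ never vanishes, $|a(T)|>A$ and $b(T)>A$;*
2. *$a(T)\eta_a(T)>0$;*
3. *the variables of $\Sigma_{k+1}$ stay within $\delta$ of the trajectory produced by $v$.*

*If $\Sigma_{k+1}$ is empty, the third claim is void and we take $v=0$.*

*Proof.* We prescribe $b(t)$ and compute $w$ afterwards. By Eq. (4), the quantity $C=\mu a^2-b^2$ obeys an equation from which $w$ is absent:
$$\tfrac12\dot C=\mu af(a,\eta_a)-bf(b,\eta_b)+c\,(2b^{d+1}-\mu a^{d+1})-b\Phi.\tag{5}$$
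A continuous, piecewise linear $b(t)$ determines the trajectory of $\Sigma_{k+1}$, and hence $\Phi$. Equation (5) and the equations for $\eta_a,\eta_b$ then form a closed system, with
$$a=\sigma\sqrt{(C+b^2)/\mu},\qquad\sigma=\operatorname{sign}a(0).$$
As long as $C+b^2>0$, the second of Eqs. (4) can be solved for $w$, and the first follows from Eq. (5). We must therefore choose $b$ so that $C+b^2$ stays positive and bounded.

Let $Q$ bound $|\Phi|$ on the $\delta$-neighborhood of the trajectory produced by $v$, and put $C_0=|C(0)|+1$. Suppose that $|b|=B$, $|\Phi|\le Q$ and $-C_0\le C\le2$. Then $\mu a^2=B^2+O(1)$, and Eq. (3) gives
$$\tfrac12\dot C=2(1-\mu^{-1})B^4+c\,(2-\mu^{(1-d)/2})B^{d+1}+O(B^d).$$
For all large $B$, therefore,
$$\dot C\ge cB^{d+1}.\tag{6}$$

We build $b$ from $v$ in three steps. By Lemma 1, each can be made to move the trajectory of $\Sigma_{k+1}$ by less than $\delta/3$, which gives claim 3.

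* On $[0,t_*]$, with $t_*=2(C_0+2)/(cB^{d+1})$, replace $v$ by the constant $\pm B$. Use the sign of $b(0)$, or either sign if $b(0)=0$. This change is small because $Bt_*\to0$ as $B\to\infty$. Fix a large $B$, exceeding in particular $\sup|v|$, $|b(0)|$, $2A$ and $\sqrt{2C_0}$.
* Cut $[t_*,T]$ into short intervals. On each, replace $v$ by $-B$ followed by $+B$, keeping the integral unchanged.
* Replace every jump, including the initial one from $b(0)$, by a linear ramp of short duration $\varrho$.

For $|b|\le B$, the right side of Eq. (5) is negative when $C$ is large. Thus $C$ is bounded above, and $|\dot C|\le K_B$ with $K_B$ independent of $\varrho$.

On the first ramp $|b|$ increases. For small $\varrho$ we therefore have $C+b^2\ge\mu a(0)^2-K_B\varrho>0$ and $C\ge-C_0$. The first plateau lasts longer than $t_*/2$, so by Eq. (6) it ends with $C\ge2$. Afterwards, $C$ can lose ground below 2 only on the ramps, whose number does not depend on $\varrho$. Hence $C\ge1$ from then on if $\varrho$ is small.

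It follows that $a$ never vanishes and that $|a|\ge B/2$ on all plateaus. The last plateau has $b=B$, which proves claim 1.

Finally, while $\sigma\eta_a\le0$, Eq. (2) gives $\sigma\dot\eta_a\ge2\omega|a|-(\alpha+\omega)H$. Also $\sigma\dot\eta_a>0$ whenever $\eta_a=0$, so $\sigma\eta_a$ stays positive once it is positive. Since $\int_0^T|a|\ge BT/4$, claim 2 holds if $B$ was chosen large enough. ∎

**Lemma 3.** *From any admissible state, and for any $A>0$ and any signs $s_j$, the system $\Sigma_k$ can be steered to a state with $s_ja_j>A$ and $b_j>A$ in all its cells, and with $s_Ma_*>A$ in case (a). The time needed exceeds $\pi/(4\omega)$ per non-junction group by an arbitrarily small amount.*

*Proof.* We first set the sign of the first group. If $a=0$, then $\dot a=-\omega\eta_a\ne0$, so we may assume $a\neq0$. The end group for $d=3$ can instead be moved off zero by its input.

If the sign of $a$ is wrong, we obtain $a\eta_a>0$ in an arbitrarily short time. For a cell this is Lemma 2 with $v=0$. For the end group, we can solve for the input so that $a_*$ follows any piecewise linear signal of constant sign, and a large signal gives $a_*\eta_*>0$ as in the last paragraph of that proof.

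Now set the input to zero. The polar angle $\vartheta$ of the group lies in $(\pi/4,\pi/2)$ modulo $\pi$, and
$$\dot\vartheta=\omega+c\,a^d\eta_a/|z|^2\ge\omega$$
on this sector. Thus $a$ changes sign within a time $\pi/(4\omega)$.

We conclude by induction from the end of the chain. For the end group, a final ramp gives $s_Ma_*>A$. For a cell, once its sign is set, let $v$ be the input that the induction hypothesis provides for the current state of $\Sigma_{k+1}$. The target set is open, so Lemma 2 with small $\delta$ gives the claim. ∎

### C. Release of the control

Lemma 3 fixes the signs, but leaves the amplitudes large and very unequal. We now show that the free dynamics removes these differences, for every coupling strength.

**Lemma 4.** *For every neighborhood $\mathcal U$ of $\Gamma$ there is $A$ with the following property. Every solution of Eq. (1) with $x_i(0)>A$ and $|\eta_i(0)|\le H$ for all $i$ enters $\mathcal U$.*

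*Proof.* While all $x_i$ are positive, $G_i\le0$ at a node where $x_i$ is maximal, and $G_i\ge0$ at a node where it is minimal. The functions
$$\beta(t)=(4t)^{-1/2},\qquad\beta_A(t)=(A^{-2}+4t)^{-1/2}$$
both solve $\dot\beta=-2\beta^3$. Define $t_0$ by $\beta(t_0)=K+2$, and take $A$ so large that $\beta_A(t_0)\ge K+1$. We claim that
$$\beta_A-K<x_i<\beta+K\qquad\text{on }(0,t_0].\tag{7}$$
At a first contact with the upper bound, Eq. (3) would give $\dot x_i\le-2x_i^3+Kx_i^2<-2\beta^3$. At a first contact with the lower bound, it would give $\dot x_i\ge-2x_i^3-Kx_i^2>-2\beta_A^3$. Both are impossible.

For $t\ge t_A=A^{-4/3}$ we have $\beta-\beta_A\le\frac12A^{-2}(4t)^{-3/2}<1$. On $[t_A,t_0]$, all nodes therefore lie in the box $|x-\beta|\le K+1$, $|\eta|\le H$. In this box,
$$f_x=-6\beta^2+O(\beta),\quad f_\eta=-2\beta^2+O(\beta),\quad g_x=O(\beta),\quad g_\eta=-2\beta^2+O(\beta),$$
with constants independent of $A$.

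Let $X=\max x_i-\min x_i$ and $Y=\max\eta_i-\min\eta_i$. By the sign of $G_i$ at the extremal nodes, almost everywhere
$$\dot X\le-6\beta^2X+2\beta^2Y+O(\beta)(X+Y),\qquad\dot Y\le-2\beta^2Y+O(\beta)(X+Y).$$
Hence $S=X+2Y$ satisfies $\dot S\le(-\beta^2+O(\beta))S$. Now $\beta^2=1/(4t)$, the function $\beta$ is integrable, and $S(t_A)$ is bounded independently of $A$. Therefore
$$S(t_0)=O\big((t_A/t_0)^{1/4}\big)=O(A^{-1/3}).$$

At time $t_0$ the solution is thus within $O(A^{-1/3})$ of a fixed compact set of states with all $z_i$ equal and nonzero. On such states the coupling vanishes, and their orbits approach $\Gamma$ uniformly. Continuous dependence on the initial state concludes. ∎

*Proof of Theorem 1.* Take $A$ from Lemma 4, applied to the image of $\mathcal U$ under the symmetry of Sec. II B. Apply Lemma 3 to $\Sigma_1$, obtaining a signal $w$ for $x_{J_0}$. A pinned node can follow any continuous, piecewise linear signal that starts at its initial value, by the choice $u_i=\dot x_i-f-G_i$.

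In case (b), approximate $w$ in $L^1$ by such a signal, ending above $A$.

In case (a), the unpinned nodes form a system that is affine in the two inputs $x_{J_0}$ and $x_{J_0}x_q$. First replace $w$ by a signal $\tilde w$ that switches rapidly between two values $\pm W$, with the same local averages. Set $x_{J_0}=\tilde w$ and $x_q=1/\tilde w$, so that their product is 1. Then replace the jumps by short ramps, and add short final ramps to $x_{J_0}>A$ and $s_Mx_q>A$.

In both cases Lemma 1 shows that the unpinned nodes still end in the open set of Lemma 3. After the symmetry is applied, all $x_i$ exceed $A$ at time $t_p$. Lemma 4 then proves (a) and (b).

In Appendix A we show that $\Gamma$ is exponentially orbitally stable for $\varepsilon\le\varepsilon_0$. By symmetry so is $\Gamma_s$, and choosing $\mathcal U$ inside its basin proves (c).

For (d) we use the known obstruction that symmetry poses to control [20]. Every node is fixed by a reflection of the hyperring. If only that node is pinned, the equations and the initial state are invariant under this reflection, and so is the solution. Its closure can meet $\Gamma_s$ only if $s$ is invariant too. ∎

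### D. Chimeras with scattered phases

The chimeras of Ref. [16] are transient, with phases spread over the circle. A single node can produce states of this kind too, with a prescribed profile.

Let $M=2n$, and choose phases $\vartheta_0,\dots,\vartheta_n$ and signs $s_1,\dots,s_n$. Set $Z_{J_k}=\sqrt\alpha\,e^{\imath\vartheta_k}$ and $Z_i=s_kZ_{J_k}$ for $i\in P_k$, and extend $Z$ by mirror symmetry. For instance, the phases may be drawn at random on an arc, with $\vartheta_k=0$ and $s_k=1$ elsewhere.

**Theorem 2.** *For every such $Z$ and every $\delta>0$ there are $\varepsilon_1,\kappa>0$ with the following property. If $\varepsilon<\varepsilon_1$, there is an input on $J_0$ alone such that, for some $\chi$,*
$$|z_i(t)-Z_ie^{\imath(\omega t+\chi)}|<\delta\qquad\text{for all }i,$$
*on a time interval of length $\kappa/\varepsilon$ that starts after the control is switched off.*

*Proof.* We show by induction from the end of the chain that, for every $\delta$ and all small $c$, any admissible state of $\Sigma_k$ can be steered within $\delta$ of its part of $Z$, up to a common rotation.

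Set the sign of $a_k$ to $s_k$ as in Lemma 3. Let $v$ steer $\Sigma_{k+1}$ within $\delta'$ of its target. Prolong $v$ by zero for at most one period, until the rotating target assigns the phase $\pi/4$ to $J_k$. As $c\to0$, this adds only $o(1)$ to the error. Apply Lemma 2 with accuracy $\delta'$ and a large $A$. Then set $w=0$ and restart the clock.

While $\Sigma_{k+1}$ stays in a fixed bounded set, $|\Phi|\le1$ for small $c$. Both $x=s_ka_k$ and $x=b_k$ then satisfy $\dot x\le-2x^3+2Kx^2$ as long as $x\ge1$. As in Eq. (7), this gives $x<\beta(t)+K$. Each of them therefore comes down to the level $A$ within a time $O(A^{-2})$. At that moment the corresponding variable, $s_kz_{P_k}$ or $z_{J_k}$, has phase $\pi/4+O(1/A)$, because $|\eta|\le H$.

From then on the cell is bounded independently of $c$, and its coupling terms are $O(c)$. The forcing that it exerts on $\Sigma_{k+1}$ is $O(c)$ in $L^1$ over any fixed interval $[0,t_1]$, because $\beta$ is integrable. By Gronwall's inequality, the motion up to time $t_1$ approaches that of uncoupled oscillators as $c\to0$; in particular, $\Sigma_{k+1}$ does stay bounded. Uncoupled oscillators conserve $\arg z-\omega t$, and $|z|$ relaxes monotonically to $\sqrt\alpha$. Choosing $\delta'$ small, $A$ and $t_1$ large, and finally $c$ small completes the induction.

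The node $J_0$ is handled in the same way. Its signal is made to end above $A$, as in the proof of Theorem 1, and $u$ is then switched off. Once all nodes are near the limit cycle they stay near it, and their angular velocities are $\omega+O(\varepsilon)$. Starting from accuracy $\delta/2$, this gives the stated lifetime. ∎

## IV. Weak pinning through phase reduction theory

The inputs of Sec. III are large. We now show that a fixed number of nodes can reorganize an arbitrarily long arc even with inputs as small as the coupling.

**Theorem 3.** *Let $d=3$ and $1\le n\le M-3$. For all sufficiently small $\varepsilon$, depending on $M$, $\alpha$ and $\omega$, there is a parametric pinning of the four nodes $J_{-1},J_0,J_n,J_{n+1}$, with*
$$|\Omega_i(t)-\omega|\le12\,\alpha\varepsilon,$$
*after which the solution converges to an orbit $\Gamma_s$ with $\mathcal R_k=0$ for $1\le k\le n$ and $\mathcal R_k=1$ for $n+2\le k\le M-1$.*

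The signs of the two boundary hyperedges, $e_0=e_M$ and $e_{n+1}$, are not prescribed.

*Proof.* **Reduction.** Put $\tau=c\alpha t/8$ and $\Omega_i=\omega+(c\alpha/8)\nu_i(\tau)$. It suffices to use $|\nu_i|\le16$. The radii stay within $O(c)$ of $\sqrt\alpha$, and the phases obey
$$\dot\vartheta_i=\Omega_i+G_i(\cos\vartheta_i-\sin\vartheta_i)/|z_i|.$$
Let $\theta_i=\vartheta_i-\omega t$. For a hyperedge with nodes $1,2,3,4$, the time average of $\prod_j\cos\vartheta_j$ is $W_e/8$, where
$$W_e=\cos(\theta_1+\theta_2-\theta_3-\theta_4)+\cos(\theta_1-\theta_2+\theta_3-\theta_4)+\cos(\theta_1-\theta_2-\theta_3+\theta_4).$$
With a prime denoting $d/d\tau$, the averaged system is therefore
$$\theta_i'=\sum_{e\ni i}\big(\partial_{\theta_i}W_e+W_e-3\big)+\nu_i.\tag{8}$$
This differs from the averaged coupling printed in Ref. [16]. The combination $\vartheta_j+\vartheta_k+\vartheta_l-3\vartheta_i$ does not arise, since the term involving the other nodes contains only first harmonics of $\vartheta_i$. The linearization of Eq. (8) at synchrony is $-L$, where $L$ is the Laplacian of the clique-projected network.

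Let $\theta_k$ now denote the phase of $J_k$, and $p_k$ that of $P_k$. Put
$$\phi_k=\theta_k-\theta_{k-1},\qquad\psi_k=2p_k-\theta_k-\theta_{k-1},\qquad r(u)=\sin u+\cos u-1.$$
The hyperedge $e_k$ contributes $T_k^-$ to $\theta_{k-1}'$ and $T_k^+$ to $\theta_k'$, where
$$T^\pm=r(\psi)+2r(\mp\phi),\qquad|T^\pm|\le3+3\sqrt2<7.5.$$
Moreover $p_k'=r(-\psi_k)+2\cos\phi_k-2$. For $1\le k\le n$ we obtain
$$\phi_k'=-4\sin\phi_k+T_{k+1}^--T_{k-1}^+,\qquad\psi_k'=-4\sin\psi_k-T_{k+1}^--T_{k-1}^+.\tag{9}$$
Here $T_0^+$ and $T_{n+1}^-$ are to be replaced by the free inputs $U^+=T_0^++\nu_0$ and $U^-=T_{n+1}^-+\nu_n$.

We use $\nu_{-1}$ and $\nu_{n+1}$ to cancel the contributions of the boundary hyperedges, so that the outer arc stays at phase zero. In what follows, each $\nu_i$ will consist of at most two terms $T^\pm$ and a correction smaller than 1. This gives the required bound.

**An explicit orbit.** With $U^\pm=T^\pm(\phi,\psi)$, Eq. (9) has spatially uniform solutions, governed by
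$$\phi'=0,\qquad\psi'=2\,(3-2\cos\phi-3\sin\psi-\cos\psi).$$
Let $\psi_c=\arctan3$. The equilibria
$$2\cos\phi=3-3\sin\psi-\cos\psi,\qquad0\le\psi\le\psi_c,\quad0\le\phi<\pi,\tag{10}$$
form a continuous path of twisted states. It runs from $(0,0)$ to $(\phi_c,\psi_c)$, where $2\cos\phi_c=3-\sqrt{10}$. At $\phi=\phi_c$,
$$\psi'=2\sqrt{10}\,[1-\cos(\psi-\psi_c)],$$
so there is an orbit from $\psi_c$ to $\psi_c+2\pi$.

**Steering.** In Appendix B we prove that the linearization of Eq. (9) is stabilizable at every point of the path (10), and controllable at its end point. We move along the path in the spirit of the quasi-static and staircase methods [21,22]. A linear feedback that stabilizes one equilibrium also stabilizes the nearby ones, with a common radius of attraction in which the feedback is small. By compactness, finitely many steps bring the arc arbitrarily close to $(\phi_c,\psi_c)$.

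An equilibrium with controllable linearization is locally controllable with small inputs [23]. We can therefore place the arc exactly on a uniform state with $\phi=\phi_c$ and $\psi$ slightly above $\psi_c$. We follow the explicit orbit until $\psi$ is close to $\psi_c+2\pi$, and then travel back along the path. The arc ends near $(\phi_k,\psi_k)=(0,2\pi)$, that is,
$$p_k-\theta_k=(\psi_k-\phi_k)/2\approx\pi\qquad\text{for all }1\le k\le n.$$

Next we prescribe $\theta_0$ and $\theta_n$ directly. With both held at a common value, the flipped arc is exponentially stable, its linearization being minus a grounded Laplacian. We rotate this common value slowly to a multiple of $2\pi$ and hold it there.

Each boundary group then obeys $p'=r(-2p)$. It converges to $0$ modulo $\pi$, unless it sits at the unstable equilibrium $-\pi/4$ modulo $\pi$. In that case a small temporary displacement of $\theta_0$ or $\theta_n$ dislodges it. Thus, in finite time, Eq. (8) comes arbitrarily close to a pattern with the stated values of $\mathcal R_k$.

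**Return to the full system.** Record the inputs $\nu_i(\tau)$ and apply them in open loop. By the first-order averaging theorem [24], the true and the averaged phases differ by $O(\varepsilon)$ on any fixed interval of $\tau$. The basin of $\Gamma_s$ contains a neighborhood independent of $\varepsilon$ (Appendix A), and the theorem follows. ∎

## V. Discussion

We have shown that the number of pinned nodes needed to induce a chimera on a hyperring does not depend on its size. Two nodes select any of $2^M$ permanent patterns, and this number is optimal for almost all of them. One node is enough to create a permanent binary chimera, or a transient chimera with scattered phases. The mechanism relies on the many-body coupling in two ways. The product form provides the sign symmetry that stores the pattern, and it yields the quantity $C$ that lets a hyperedge relay a signal without losing its own sign.

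The gain over the constant inputs of Ref. [16] has a price. The inputs of Theorems 1 and 2 are designed from the model, switch rapidly, and have amplitudes for which we give no bound uniform in $M$. Theorem 3 removes the large amplitudes, but its arc carries a regular anti-phase pattern, and its threshold on $\varepsilon$ may depend on $M$. Whether a fixed number of weak inputs can write an arbitrary word remains open. So do the minimal control energy and the case of even $d$, for which the sign symmetry is absent.

## Appendix A: Stability of the target states

We follow the master stability approach [25]. Along $\Gamma$,
$$\delta G_i=-c\,x^{d-1}\sum_jL_{ij}\,\delta x_j.$$
The matrix $L$ is a sum of Laplacians of complete graphs on $d+1$ nodes, and each node belongs to at most two of them. Hence $L$ has a simple zero eigenvalue, and its other eigenvalues $\Lambda$ lie in $(0,2d+2]$. The zero mode is the linearization of a single stable limit cycle.

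For the other modes, put $\gamma=c\,\alpha^{(d-1)/2}\Lambda$ and $\delta z=e^{\imath\vartheta}(\rho+\imath\zeta)$, with $\vartheta=\omega t+\chi$. Then
$$\dot\rho=-(2\alpha+\gamma m_{11})\rho+\gamma m_{12}\zeta,\qquad\dot\zeta=\gamma m_{21}\rho+\gamma m_{22}\zeta,$$
where
$$m_{11}=\cos^d\vartheta\,(\cos\vartheta+\sin\vartheta),\qquad m_{12}=\cos^{d-1}\vartheta\,\sin\vartheta\,(\cos\vartheta+\sin\vartheta),$$
$$m_{21}=-\cos^d\vartheta\,(\cos\vartheta-\sin\vartheta),\qquad m_{22}=\cos^{d-1}\vartheta\,\sin\vartheta\,(\cos\vartheta-\sin\vartheta).$$
Denote time averages by a bar and put $m=\overline{\cos^{d-1}\vartheta\sin^2\vartheta}>0$. Then $\overline{m_{22}}=-m$ and $\overline{m_{11}}=d\,m$.

The ratio $h=\rho/\zeta$ obeys
$$\dot h=-[2\alpha+\gamma(m_{11}+m_{22})]h+\gamma m_{12}-\gamma m_{21}h^2.$$
Suppose that $h_0>0$ satisfies
$$h_0\,\overline{|m_{21}|}<m,\qquad[2\alpha+\gamma\min(m_{11}+m_{22})]\,h_0>\gamma\big(\max|m_{12}|+h_0^2\max|m_{21}|\big).\tag{A1}$$
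The second condition makes $[-h_0,h_0]$ forward invariant, so this interval contains a periodic solution $h(t)$. The Floquet exponents are then
$$\gamma\,\overline{m_{22}+m_{21}h}\qquad\text{and}\qquad-2\alpha-\gamma\,\overline{m_{11}+m_{21}h},$$
the second following from the trace. Both are negative by the first condition. Conditions (A1) hold if we choose $h_0$ small and then $\gamma$ small. Since $\Lambda\le2d+2$, this gives an $\varepsilon_0$ independent of $M$.

For $d=3$, $\alpha=1$ and $\varepsilon\le0.01$, we have $\gamma\le0.48$ and $m=1/8$. Moreover,
$$m_{11}+m_{22}=\cos^2\vartheta\,(\cos2\vartheta+\sin2\vartheta)\ge-1,\qquad|m_{12}|\le\frac{2\sqrt2}{3\sqrt3}<0.545,$$
$$|m_{21}|\le\sqrt2,\qquad\overline{|m_{21}|}\le\frac{4\sqrt2}{3\pi}<0.601.$$
With $h_0=1/5$, conditions (A1) follow from $0.121<0.125$ and $0.304>0.289$.

Finally, fix $M$ and $d=3$, and consider the basin of $\Gamma$ for small $c$. On a section where one phase is fixed, use the phase differences $\Delta$ and the radial deviations $\rho$ as coordinates. The return map is smooth in $(\Delta,\rho,c)$, fixes the origin, and has the form
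$$\Delta\mapsto\Delta+c\,\mathcal G(\Delta,\rho,c),\qquad\rho\mapsto\Pi(\rho)+O(c),$$
with $\|D\Pi(0)\|<1$. By Eq. (8), $\partial_\Delta\mathcal G(0,0,0)$ is a positive multiple of $-L$ acting on phase differences.

In suitable norms and on a fixed ball, the diagonal blocks of the Jacobian are thus bounded by $1-\kappa_1c$ and $1-\kappa_1$, and the off-diagonal blocks by $K_1c$, for some $\kappa_1,K_1>0$. For small $c$ the map contracts the norm $|\Delta|+\kappa_1|\rho|/(2K_1)$. Hence the basin of $\Gamma$, and of every $\Gamma_s$, contains a neighborhood independent of $\varepsilon$.

## Appendix B: Linear controllability of the twisted states

We use the Hautus test. A linear system is controllable if no left eigenvector annihilates the input directions. It is stabilizable if every left eigenvector that does so has an eigenvalue with negative real part.

Linearize Eq. (9) at a point of the path (10). Let $(v_k^\phi,v_k^\psi)_{k=1}^n$ be a left eigenvector, with eigenvalue $\lambda$, that annihilates both inputs. Put
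$$S_k=v_k^\phi+v_k^\psi,\qquad D_k=v_k^\phi-v_k^\psi,\qquad\lambda_\phi=\lambda+4\cos\phi,\qquad\lambda_\psi=\lambda+4\cos\psi.$$
Then $S_1=D_n=0$ and, with $D_0=S_{n+1}=0$,
$$(\lambda_\phi v_k^\phi,\ \lambda_\psi v_k^\psi)=D_{k-1}\nabla T^--S_{k+1}\nabla T^+.\tag{B1}$$
Writing $\dot r(u)=\cos u-\sin u$, the gradients with respect to $(\phi,\psi)$ are
$$\nabla T^\pm=\big(\mp2\dot r(\mp\phi),\ \dot r(\psi)\big).$$
They never vanish on the path. Indeed, $\dot r(\psi)=0$ only at $\psi=\pi/4$, and there $\cos\phi=(3-2\sqrt2)/2\neq\pm1/\sqrt2$.

Let $k$ be the first index with a nonzero component. Then $S_k=0$: for $k=1$ this is assumed, and otherwise it follows from Eq. (B1) at $k-1$. Equation (B1) at $k$ now shows that $(\lambda_\phi,-\lambda_\psi)$ is a multiple of $\nabla T^+$. In the same way, the last nonzero index shows that $(\lambda_\phi,\lambda_\psi)$ is a multiple of $\nabla T^-$. Therefore
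$$\lambda_\phi\,\dot r(\psi)=2\lambda_\psi\,\dot r(-\phi)=2\lambda_\psi\,\dot r(\phi).\tag{B2}$$

For $0<\phi<\pi$, the second equality gives $\lambda_\psi\sin\phi=0$, so $\lambda_\psi=0$. At $\phi=\psi=0$ we have $\lambda_\phi=\lambda_\psi$, and Eq. (B2) again gives $\lambda_\psi=0$. In all cases $\lambda=-4\cos\psi<0$, which proves stabilizability.

At the end point, Eq. (B2) would also require $(\cos\phi_c-\cos\psi_c)\,\dot r(\psi_c)=0$. This is false, because $\cos\phi_c<0<\cos\psi_c$ and $\dot r(\psi_c)=-2/\sqrt{10}$. The linearization is therefore controllable there.
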